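\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Trace Reconstruction with Bounded Edit Distance at Any Deletion Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-deck of a string records how often each string of length $K$ occurs in it as a subsequence. We prove that two distinct binary strings of length $n$ at edit distance at most $k$ have different $K$-decks for some $K=O(k^2\log^4 n)$. The best published bound for arbitrary pairs is $O(\sqrt n)$. It follows that a string within polylogarithmic edit distance of a known reference can be recovered from quasipolynomially many deletion traces, even if each bit survives with probability only $1/\mathrm{poly}(n)$. Earlier bounds for this problem were exponential in the inverse survival probability. We also construct distinct strings at edit distance $2K$ with the same $K$-deck, so $n^{\Omega(k)}$ traces are necessary when the survival probability is polynomially small.
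\end{abstract}

\section{Introduction}\label{sec:intro}
A trace of $\bx\in\{0,1\}^n$ is the string that remains after each bit is deleted independently with probability $q$. Trace reconstruction, introduced in \cite{Batu}, asks how many independent traces determine $\bx$ with high probability.

For constant $q$ the answer is now known to be quasipolynomial. Burudgunte, Valiant and Wang \cite{BVW} proved the upper bound $\exp((1-q)^{-7/3}\log^{O(1)}n)$, replacing the bound $\exp(\tilde O(n^{1/5}))$ of \cite{Chase}. Its logarithm was then reduced to $(\log n)^{3+o(1)}$ \cite{OAIu}, and $n^{\Omega(\log\log n)}$ traces were shown to be necessary \cite{OAIl}. Much less is known when $q$ is close to $1$. If $q=1-n^{-c}$, surviving bits are typically $n^c$ positions apart, and the bound of \cite{BVW} is exponential in a power of $n$.

This regime is closely tied to an older problem. Let $N(\bw,\bx)$ be the number of occurrences of $\bw$ as a subsequence of $\bx$. Write $\bx\sim_K\by$ if $N(\bw,\bx)=N(\bw,\by)$ whenever $|\bw|\le K$. For strings of a common length $n\ge K$, this says that they have the same $K$-deck. The deck problem asks for the least $K$ such that $\bx\sim_K\by$ forces $\bx=\by$. The answer lies between $\exp(\Omega(\sqrt{\log n}))$ \cite{DS} and $O(\sqrt n)$ \cite{KR}. Strings with few ones or few runs are treated in \cite{Angal}.

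We consider both problems in the presence of a reference string, as in genome resequencing. Write $\bx\in\cB_k(\by)$ if at most $k$ deletions and $k$ insertions turn $\by$ into $\bx$. Sima and Bruck \cite{SB} showed that $n^{O(k)}$ traces distinguish such a pair when $q$ is fixed. Their test looks for a contiguous pattern, and its exponent grows like $k/(1-q)$. Single-bit statistics need superpolynomially many traces already at constant edit distance \cite{GSZ}. Deck bounds, which apply at every deletion rate, are known for two restricted kinds of edits: substitutions \cite{KMMP}, and deletions of only one of the two symbols \cite{GM}. For general edits and $q=1-n^{-c}$, we know of no published bound below $\exp(n^{\Omega(1)})$ that holds for every constant $k$.

Our main result handles arbitrary edits. Throughout, $n\ge2$, $k\ge1$ and $\lambda=\lceil\log_2n\rceil$.

\begin{theorem}\label{thm:main}
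Let $\bx,\by\in\{0,1\}^n$ satisfy $\bx\in\cB_k(\by)$. If $\bx\sim_K\by$ for $K=10^5k^2\lambda^4$, then $\bx=\by$.
\end{theorem}

In particular, a string is determined by its $O(k^2\log^4n)$-deck together with any one subsequence of length $n-k$. This is the hybrid deck problem of \cite{GM}, with no restriction on the deleted symbols. For traces we obtain the following.

\begin{corollary}\label{cor:trace}
Let $\by\in\{0,1\}^n$ and $q<1$ be known. Every $\bx\in\cB_k(\by)$ of length $n$ can be recovered with probability at least $1-e^{-n}$ from
\[
\Big(\frac{n}{1-q}\Big)^{O(k^2\log^4n)}
\]
traces. For $1-q\ge n^{-O(1)}$ this is $\exp(O(k^2\log^5n))$.
\end{corollary}

In the other direction, the power of $1/(1-q)$ must grow at least linearly in $k$.

\begin{theorem}\label{thm:lower}
For every $K\ge1$ there are distinct strings $\bx,\by$ of equal length with $\bx\in\cB_{2K}(\by)$ and $\bx\sim_K\by$. Consequently, for every $k\ge2$ there is $c_k>0$ with the following property. For all sufficiently large $n$, some pair of length $n$ with $\bx\in\cB_k(\by)$ requires $c_k(1-q)^{-k/2}$ traces to distinguish with probability $2/3$, for every $q<1$.
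\end{theorem}

\begin{remark}
We do not narrow the gap for constant $q$, where the bound of \cite{SB} is stronger than Corollary~\ref{cor:trace}. Nor do we settle the unrestricted deck problem: Theorem~\ref{thm:main} improves on \cite{KR} only for $k=o(n^{1/4}/\log^2n)$. The strings in Theorem~\ref{thm:lower} are very long compared with $K$, so they do not show that the factor $k^2$ is needed.
\end{remark}

The proofs in \cite{SB,KMMP} count sign changes in a sequence with many vanishing moments. For arbitrary strings under arbitrary edits that count can be large, and we use an integrality argument instead. We first show that the deck determines the time moments of a walk on a finite group. Between two edits, the walk of $\by$ is a translate of the walk of $\bx$, delayed by at most $k$ steps. The vanishing moments then force the local edge frequencies to form a nonnegative integer circulation of mass at most $k$. Such a circulation is a single cycle, so the strings are locally periodic and in fact agree. A polynomial with a sharp peak lets us apply this argument at a time where the walks differ.

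Section~\ref{sec:lemmas} gives the lemmas, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:trace}. The peak polynomial is constructed in Section~\ref{sec:peak}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists open questions.

\section{Proof Techniques and Lemmas}\label{sec:lemmas}
The first lemma says that equal decks stay equal, at a lower order, when each letter is labelled by a checksum of the letters before it. Counting in residue classes was used for decks by Scott \cite{Scott}. The comparison of divisibility with size at roots of unity is a standard device for polynomials with small coefficients; see Boyd \cite{Boyd}. Here it is applied to products of matrices.

Let $\Sigma$ be a finite alphabet, $\ell$ a prime, and $V$ a finite vector space over $\F_\ell$. Given $\phi:\Sigma\to V$ and $\bx\in\Sigma^n$, let $\bx^\phi$ be the string over $\Sigma\times V$ whose $t$-th letter is
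\[
\Big(x_t,\ \sum_{u<t}\phi(x_u)\Big).
\]

\begin{lemma}\label{lem:lift}
Let $\bx,\by\in\Sigma^n$ and $r\ge1$. If $\bx\sim_K\by$ with $K\ge3\ell r\lambda$, then $\bx^\phi\sim_r\by^\phi$.
\end{lemma}
\begin{proof}
Fix $j\le r$, letters $a_1,\dots,a_j$, and characters $\chi_1,\dots,\chi_j$ of $V$. Put
\[
T(\bx)=\sum_{t_1<\dots<t_j}\ \prod_{i=1}^j\ind_{x_{t_i}=a_i}\,\chi_i\Big(\sum_{u<t_i}\phi(x_u)\Big).
\]
By Fourier inversion on $V^j$, it suffices to prove $T(\bx)=T(\by)$.

For $a\in\Sigma$ and $0\le i\le j$, let $\eta_i(a)=\prod_{h>i}\chi_h(\phi(a))$. Let $M_a$ be the bidiagonal matrix, indexed by $0,\dots,j$, with
\[
M_a[i,i]=\eta_i(a),\qquad M_a[i-1,i]=\ind_{a=a_i}\,\eta_i(a).
\]
Then $T(\bx)$ is the $(0,j)$ entry of $M_{x_1}\cdots M_{x_n}$. With $\Delta_a=M_a-I$,
\[
M_{x_1}\cdots M_{x_n}=\sum_{\bw}N(\bw,\bx)\,\Delta_{w_1}\cdots\Delta_{w_{|\bw|}}.
\]
Let $\zeta$ be a primitive $\ell$-th root of unity. The diagonal entries of $\Delta_a$ are divisible by $1-\zeta$ in $\Z[\zeta]$. Each term in the $(0,j)$ entry of a product of $m$ such matrices has $m-j$ diagonal factors. Terms with $|\bw|\le K$ cancel in $T(\bx)-T(\by)$, so this difference is divisible by $(1-\zeta)^{K+1-r}$.

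The norm of $1-\zeta$ is $\ell$. Each of the $\ell-1$ conjugates of $T(\bx)-T(\by)$ has absolute value at most $2n^r$. If the difference were nonzero, its norm would give
\[
\ell^{K+1-r}\le(2n^r)^{\ell-1}\le2^{2\ell r\lambda}.
\]
This is impossible, since $K+1-r>2\ell r\lambda$.
\end{proof}

Fix a prime $p$ with $2k<p\le4k$, and let $R=\F_2[z]/(z^p-1)$. The set $G=R\times\Z_p$ is a group under
\[
(P,i)(Q,j)=(P+z^iQ,\ i+j).
\]
For a binary string $\bw$, define
\[
\gamma(\bw)=\Big(\sum_tw_tz^{t-1},\ |\bw|\bmod p\Big).
\]
Then $\gamma(\bu\bv)=\gamma(\bu)\gamma(\bv)$. Moreover, $\gamma$ separates any two distinct strings of a common length at most $p$.

Regard $(g,a)\in E=G\times\{0,1\}$ as an edge with label $a$ from $g$ to $g\gamma(a)$. The strings $\bx$ and $\by$ trace out walks with edges
\[
e_t=(\gamma(\bx_{1:t-1}),x_t),\qquad e'_t=(\gamma(\by_{1:t-1}),y_t).
\]
Identifying edges with the basis vectors of $\Z^E$, define the \emph{imbalance}
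\[
S_t=\sum_{u\le\min(t,n)}(e_u-e'_u),\qquad t\ge0.
\]
Clearly $\|S_t\|_1\le2n$.

\begin{lemma}\label{lem:moments}
Let $r\ge2$, and suppose $\bx\sim_K\by$ with $K\ge18pr\lambda^2$. Then $S_t=0$ for $t\ge n$. For every real polynomial $g$ of degree at most $r-2$ and every $0\le j<p$,
\begin{equation}\label{eq:moments}
\sum_{T=0}^ng(T)\,S_{pT+j}=0.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lift} with $\ell=p$ and $\phi\equiv1$. The strings with letters $(x_t,\,t-1\bmod p)$ and $(y_t,\,t-1\bmod p)$ are equivalent to order $6r\lambda$. Apply it again with $\ell=2$, $V=R$ and $\phi(a,i)=az^i$. This gives
\[
e_1\cdots e_n\sim_re'_1\cdots e'_n.
\]
The number of subsequences of length $m+1$ that end in an edge $e$ is $\sum_u\binom{u-1}{m}\ind_{e_u=e}$. Taking $m=0,\dots,r-1$, we obtain
\begin{equation}\label{eq:power}
\sum_{u=1}^nf(u)(e_u-e'_u)=0\qquad\text{if }\deg f\le r-1.
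\end{equation}
The case $f=1$ gives $S_n=0$.

The left side of \eqref{eq:moments} equals
\[
\sum_{u=1}^n(e_u-e'_u)\sum_{T=\lceil(u-j)/p\rceil}^ng(T).
\]
On each residue class of $u$ modulo $p$, the inner sum is a polynomial in $u$ of degree at most $r-1$. A given edge can occur, in either walk, only at times in one residue class. Hence each coordinate vanishes by \eqref{eq:power}.
\end{proof}

For $c\in G$, let $\mathcal G_c$ be the graph whose vertices are the cosets $\langle c\rangle g$, with an edge labelled $a$ from $\langle c\rangle g$ to $\langle c\rangle g\gamma(a)$ for each $a\in\{0,1\}$. A \emph{circulation} is a function on the edges whose inflow equals its outflow at each vertex. Its \emph{mass} is the sum of its values.

\begin{lemma}\label{lem:cycle}
Let $\nu$ be a nonnegative integer circulation on $\mathcal G_c$ of mass $s$, where $1\le s\le k$. If a walk uses exactly the edges in the support of $\nu$, then its sequence of labels has period $s$.
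\end{lemma}
\begin{proof}
The support has at most $s$ edges. As $\nu$ is a nonnegative circulation, each of them lies on a simple directed cycle within the support.

Suppose that both edges leaving a vertex $\langle c\rangle g$ are in the support. Cycles through them spell strings $\bu$ and $\bv$ of length at most $s$ with different first letters. Both $\gamma(\bu)$ and $\gamma(\bv)$ lie in the cyclic group $g^{-1}\langle c\rangle g$, so $\gamma(\bu\bv)=\gamma(\bv\bu)$. Since $|\bu\bv|\le2k<p$, we get $\bu\bv=\bv\bu$, a contradiction.

The walk therefore follows a single cycle, which is the whole support. A circulation is constant on a cycle, so the length of the cycle divides $s$.
\end{proof}

We will use \eqref{eq:moments} with a weight concentrated between two consecutive edits. The edits may lie at very different distances from each other, so we do not prescribe the location of the weight. It only has to be large at some time when the imbalance is nonzero. The next lemma, proved in Section~\ref{sec:peak}, finds such a location.

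\begin{lemma}\label{lem:peak}
Let $C\subset\Z$ satisfy $0\in C$ and $|C|\le b$. Let $M\ge1$ be an integer, put $D=11b\lambda M$, and let $\Omega\subseteq\{0,\dots,n\}$ have more than $D$ elements. There are a point $\sigma\in\Omega$, an integer $d\ge1$ and a real polynomial $\psi$ of degree $D$ such that:
\begin{enumerate}
\item[(a)] the open interval $(\sigma-d,\sigma+d)$ contains no point of $C$;
\item[(b)] $\psi(\sigma)=1$, and $|\psi|\le2^{-M}$ at every point of $\Omega$ outside this interval;
\item[(c)] all roots of $\psi$ are real and lie outside this interval.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Set
\[
b=12k,\quad M=2\lambda+3,\quad D=11b\lambda M,\quad r=2D+2.
\]
Then $r\le1322k\lambda^2$ and $18pr\lambda^2\le10^5k^2\lambda^4$, so Lemma~\ref{lem:moments} applies.

Suppose that $\bx\ne\by$. The imbalance is nonzero at the first position where the strings differ, so
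\[
\Omega=\{\lfloor t/p\rfloor:S_t\ne0\}
\]
is nonempty. If $|\Omega|\le D$, take $g$ in \eqref{eq:moments} to vanish at all points of $\Omega$ but one. This shows that the remaining point is not in $\Omega$, a contradiction. Hence $|\Omega|>D$.

\emph{Choosing a window.} Fix a common subsequence of $\bx$ and $\by$ of length $n-k$, viewed as a matching of positions. Matched positions differ by at most $k$. Let $Z$ consist of $0$, $n+1$ and the positions that are unmatched in at least one of the strings. Apply Lemma~\ref{lem:peak} with
\[
C=\{\lfloor u/p\rfloor+i:\ u\in Z,\ i\in\{-1,0,1\}\},
\]
which has at most $3(2k+2)\le b$ elements. Define
\begin{align*}
W&=\{t:|\lfloor t/p\rfloor-\sigma|<d\},\\
J&=\{t:|\lfloor t/p\rfloor-\sigma|\le d\}.
\end{align*}
Choose $t_0$ with $\lfloor t_0/p\rfloor=\sigma$ and $S_{t_0}\ne0$.

By (a), $J$ avoids $Z$. Thus $J\subseteq[1,n]$, and every position of $J$ is matched in both strings. The matched pairs that lie in $J$ therefore have a common difference. Since $J$ extends $W$ by $p>k$ positions on each side, every position of $W$ belongs to such a pair in both strings. After exchanging $\bx$ and $\by$ if necessary, there is $0\le s\le k$ with
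\begin{equation}\label{eq:shift}
y_t=x_{t-s}\qquad(t\in W).
\end{equation}

Put $w_t=\psi(\lfloor t/p\rfloor)^2$. Summing \eqref{eq:moments} over $j$ with $g=\psi^2$ gives $\sum_tw_tS_t=0$. Outside $W$, either $S_t=0$ or $w_t\le4^{-M}$. Hence
\begin{equation}\label{eq:small}
\Big\|\sum_{t\in W}w_tS_t\Big\|_1\le2n^24^{-M}\le\frac1{32n^2}.
\end{equation}
Let
\[
I=\{t\in W:w_t\ge1/(8n^2)\}.
\]
By (c), $\log|\psi|$ is concave on $(\sigma-d,\sigma+d)$, so $I$ is an interval of integers. It contains $t_0$, where $w_{t_0}=1$. The times in $W\setminus I$ contribute at most $n\cdot2n/(8n^2)=1/4$ to the norm in \eqref{eq:small}, so
\[
\Big\|\sum_{t\in I}w_tS_t\Big\|_1<\frac12.
\]
Since $\sum_{t\in I}w_t\ge1$, we have the following principle.

\begin{quote}
$(*)$ If the sum of a fixed set of coordinates of $S_t$ is the same for all $t\in I$, then that sum is zero.
\end{quote}

\emph{The letters agree.} We claim that
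\begin{equation}\label{eq:agree}
x_t=y_t\qquad(t\in I,\ t>\min I).
\end{equation}
For $s=0$ this follows from \eqref{eq:shift}, so let $s\ge1$. By \eqref{eq:shift}, there is $c\in G$ with
\[
\gamma(\by_{1:t})=c\,\gamma(\bx_{1:t-s})
\]
for all $t\in W$ and for $t=\min W-1$. Let a bar denote projection to $\mathcal G_c$, which does not increase the $\ell_1$ norm. Then $\bar e'_t=\bar e_{t-s}$ for $t\in W$. Put
\[
P_t=\sum_{u=t-s+1}^t\bar e_u.
\]
Both $P_t$ and $\bar S_t$ have increments $\bar e_t-\bar e_{t-s}$ on $W$. Therefore
\begin{equation}\label{eq:flux}
\bar S_t=P_t-\nu\qquad(t\in W)
\end{equation}
for a fixed integer vector $\nu$.

The mass of $\bar S_t$ is zero, so $\nu$ has mass $s$. Both $P_t$ and $\bar S_t$ are unit flows from the vertex $\langle c\rangle\gamma(\bx_{1:t-s})=\langle c\rangle\gamma(\by_{1:t})$ to the vertex $\langle c\rangle\gamma(\bx_{1:t})$. Hence $\nu$ is a circulation.

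Let $e$ be an edge of $\mathcal G_c$ with $\nu(e)\le0$. By \eqref{eq:flux}, $\bar S_t(e)$ is a nonnegative integer throughout $W$. If it were positive at a time in $I$, then $\sum_{t\in W}w_t\bar S_t(e)\ge1/(8n^2)$, contrary to \eqref{eq:small}. So $\nu(e)=0$ and $P_t(e)=0$ for all $t\in I$. Thus $\nu\ge0$, and the walk
\[
\bar e_u,\qquad\min I-s+1\le u\le\max I,
\]
stays in the support of $\nu$.

This walk uses every edge of the support. Indeed, an unused edge $e$ has $\bar S_t(e)=-\nu(e)$ throughout $I$, and then $\nu(e)=0$ by $(*)$. Lemma~\ref{lem:cycle} now gives $x_t=x_{t-s}$ for all $t\in I$ with $t>\min I$. Together with \eqref{eq:shift}, this proves \eqref{eq:agree}.

\emph{The walks agree.} For $j\in\Z_p$, the quantity
\[
\sum_{u\le t,\ u-1\equiv j}(x_u-y_u)
\]
is the sum of the coordinates of $S_t$ over the edges with label $1$ that start in $R\times\{j\}$. It is constant on $I$ by \eqref{eq:agree}, and hence zero by $(*)$. Therefore $\gamma(\bx_{1:t})=\gamma(\by_{1:t})$ for all $t\in I$.

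Using \eqref{eq:agree} again, we get $e_t=e'_t$ for all $t\in I$ with $t>\min I$. So every coordinate of $S_t$ is constant on $I$, and $(*)$ gives $S_{t_0}=0$. This contradicts the choice of $t_0$ and proves Theorem~\ref{thm:main}.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Any two strings of length $n$ in $\cB_k(\by)$ have a common subsequence of length at least $n-2k$. By Theorem~\ref{thm:main}, it suffices to learn $N(\bw,\bx)$ for all $|\bw|\le K$, where $K=\min(n,\,4\cdot10^5k^2\lambda^4)$.

For a trace $\tilde X$, the variable $N(\bw,\tilde X)$ lies in $[0,n^K]$ and has mean $(1-q)^{|\bw|}N(\bw,\bx)$. Divide its empirical mean over $m$ traces by $(1-q)^{|\bw|}$ and round to the nearest integer. By Hoeffding's inequality, the result is wrong with probability at most
\[
2\exp\big(-m(1-q)^{2K}/(2n^{2K})\big).
\]
There are fewer than $2^{K+1}$ strings $\bw$, so any $m\ge2(n+K+2)(n/(1-q))^{2K}$ suffices.
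\end{proof}

\section{Proof of Lemma \ref{lem:peak}}\label{sec:peak}
We begin with the classical Fekete points of $\Omega$, and then move some zeros of a Lagrange polynomial outward.

Choose $\Phi\subseteq\Omega$ of size $D+1$ to maximize the product of the distances between its points. For $\sigma\in\Phi$, let
\[
L_\sigma(T)=\prod_{u\in\Phi\setminus\{\sigma\}}\frac{T-u}{\sigma-u}.
\]
For $T\in\Omega\setminus\Phi$, replacing $\sigma$ by $T$ multiplies that product by $|L_\sigma(T)|$. Hence $|L_\sigma|\le1$ on $\Omega$.

Each point of $\Phi\setminus C$ is at a distance between $1$ and $n$ from $C$. Classify it by a nearest point of $C$, the side of that point on which it lies, and the integer $i$ for which its distance is in $[(5/4)^i,(5/4)^{i+1})$. There are at most $5\lambda$ values of $i$, and thus at most $10b\lambda$ classes. Since
\[
|\Phi\setminus C|\ge D+1-b>10b\lambda M,
\]
some class has at least $M+1$ points.

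Let $\sigma$ be a point of this class and $d$ its distance from $C$. Then (a) holds, and at least $M$ other points of $\Phi$ lie within $d/4$ of $\sigma$.

For each $u\in\Phi$ with $\delta=\sigma-u\in(0,d)$, define
\[
\varphi_u(T)=\frac{\delta}{d}\cdot\frac{T-(\sigma-d)}{T-u}.
\]
Then $\varphi_u(\sigma)=1$. For $T\le\sigma-d$, the second factor lies in $[0,1]$. For $T\ge\sigma+d$, it is positive and decreasing, and so is at most $2d/(d+\delta)$. Therefore
\begin{equation}\label{eq:factor}
|\varphi_u(T)|\le\frac{2\delta}{d+\delta}\qquad(|T-\sigma|\ge d).
\end{equation}
For $u\in\Phi$ with $\delta=u-\sigma\in(0,d)$, define $\varphi_u$ by reflection about $\sigma$. It has its zero at $\sigma+d$ and also satisfies \eqref{eq:factor}. The bound in \eqref{eq:factor} is always at most $1$, and is at most $1/2$ when $\delta\le d/4$.

Finally, set
\[
\psi=L_\sigma\prod_{u\in\Phi,\ 0<|u-\sigma|<d}\varphi_u.
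\]
Each pole cancels a zero of $L_\sigma$, so $\psi$ is a polynomial of degree $D$. Its roots lie among $\sigma\pm d$ and the points of $\Phi$ outside $(\sigma-d,\sigma+d)$, which proves (c). Property (b) follows from $|L_\sigma|\le1$ on $\Omega$ and from \eqref{eq:factor}, since at least $M$ factors are bounded by $1/2$.\hfill$\square$

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
We place the edits at a real solution of the Prouhet--Tarry--Escott problem, and use the blocks common to both strings to correct all rounding errors. In this section we call the letters $a$ and $b$. Implied constants depend only on $K$.

Work in the algebra of real polynomials in noncommuting variables $A,B$, modulo terms of degree above $K$. Let $\mu$ be the multiplicative map with $\mu(a)=e^A$ and $\mu(b)=e^B$. The strings' counts $N(\bu,\bx)$ for $|\bu|\le K$ are the coordinates of $\mu(\bx)$ in the basis of products of $e^A-1$ and $e^B-1$. Thus $\mu(\bx)=\mu(\by)$ implies $\bx\sim_K\by$.

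Let $\Gamma$ be the group generated by $e^A$ and $e^B$. Let $\mathfrak L$ be the real Lie algebra generated by $A$ and $B$, and let $\mathfrak L_d$ be the integer span of the left-normed brackets with $d$ letters. Denote by $\Gamma_d$ the set of elements of $\Gamma$ that equal $1$ below degree $d$. We use the following theorem of Magnus \cite[Ch.~5]{MKS}: taking the term of degree $d$ maps $\Gamma_d$ onto $\mathfrak L_d$ for $d\le K$.

Let $h\to\infty$ through powers of two, and let $\delta_h$ be the automorphism that multiplies degree $d$ by $h^{-d}$. A sequence $g_h\in\Gamma$ \emph{tends to} $g$ if $\delta_hg_h\to g$. The possible limits form a subgroup of $\exp\mathfrak L$ containing all $e^{tA}$ and $e^{tB}$, so they form the whole of $\exp\mathfrak L$.

If $\Lambda_h\in\mathfrak L_d$ has size $o(h^d)$, then it is the leading term of some $z_h\in\Gamma_d$ tending to $1$. To see this, write each coefficient as a sum of $d$ products of $d$ integers of size $o(h)$, and multiply the corresponding commutators of powers of $e^A$ and $e^B$. The resulting group word has length $o(h)$.

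Call $g\in\exp\mathfrak L$ \emph{realizable} if every sequence tending to $g$ eventually consists of images of strings under $\mu$.

\begin{lemma}\label{lem:open}
After restricting $h$ to a subsequence, the realizable elements contain a nonempty open subset of $\exp\mathfrak L$.
\end{lemma}
\begin{proof}
We adapt the positive laws for nilpotent groups in \cite{NT}. Suppose that $\mu(\bu)-\mu(\bv)$ has leading term $\Lambda$, and let $e$ be a letter with $\mu(e)=\exp X$. For
\[
\bu'=\bu\,e^m\,\bv\bv\bu,\qquad\bv'=\bv\,e^m\,\bu\bu\bv,
\]
the difference $\mu(\bu')-\mu(\bv')$ equals $m[\Lambda,X]$ plus terms of higher degree. Start from a power of a letter and the empty string, and use powers of two as exponents. For each bracket $\Lambda$ with $d$ letters and each $i\ge0$, we obtain two strings of length $O(2^{i/d})$ whose images differ by $2^i\Lambda$ plus higher terms. Call this pair a \emph{switch} of degree $d$ and weight $2^i$.

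Choose powers of two $\varepsilon_0,\dots,\varepsilon_K\le1$, to be fixed below. For each $d\le K$ and each bracket with $d$ letters, take the switches of all weights $2^i<(\varepsilon_dh)^d$. Form a string of length $O(h)$ by concatenating one member of each switch. Initially use the first member of the heaviest switch of each bracket, and the second member of every other switch. Along a subsequence, the images of these initial strings tend to some $g_0$.

By binary expansion, resetting the switches of degree $d$ can add any element of $\mathfrak L_d$ of norm at most $\kappa(\varepsilon_dh)^d$ to the term of degree $d$. Here $\kappa>0$ depends only on $K$. Lower degrees are unchanged, and each degree $j>d$ changes by $O(\varepsilon_d^dh^j)$.

Let $g_h$ tend to a point within $\varepsilon_0$ of $g_0$. We match it in degrees $1,\dots,K$ in turn. At stage $d$ the discrepancy lies in $\mathfrak L_d$, by Magnus's theorem. For large $h$ its norm is
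\[
O\Big(\Big(\varepsilon_0+\sum_{1\le j<d}\varepsilon_j^j\Big)h^d\Big).
\]
Take $\varepsilon_K=1$, and then choose $\varepsilon_{K-1},\dots,\varepsilon_0$ successively small enough. Every discrepancy can then be removed.
\end{proof}

Products of realizable elements are realizable, since a sequence tending to $gg'$ factors into sequences tending to $g$ and $g'$. Choose $\exp H$ in the open set of Lemma~\ref{lem:open}. Then $\exp(tH)$ is realizable for all $t$ near $1$, and hence for all $t\ge t_*$, for some $t_*>0$.

Let $Q(t)=\prod_{i=1}^K(t-i)$. For small $\epsilon>0$, the roots of $Q-\epsilon$ and $Q+\epsilon$ are two disjoint sets of $K$ real numbers. By Newton's identities, they have equal power sums in degrees below $K$. Give one set the sign $+$ and the other the sign $-$, so that the smallest point has sign $+$.

Take a dilated copy of this configuration for the letter $a$, followed by a translate of that copy for the letter $b$. We obtain points $t_1<\dots<t_{4K}$ with gaps at least $t_*$, signs $\xi_i$, and letters $a_i$. Write $\mu(a_i)=\exp X_i$. Since $(\operatorname{ad}H)^KX_i=0$, the equal power sums give
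\begin{equation}\label{eq:real}
\sum_{i=1}^{4K}\xi_i\,e^{t_iH}X_ie^{-t_iH}=0.
\end{equation}

Choose sequences $g_i\in\Gamma$ tending to $e^{t_iH}$, with the index $h$ suppressed. Define the products, in increasing order of $i$,
\[
\Pi_\pm=\prod_{i:\,\xi_i=\pm}g_i\,\mu(a_i)\,g_i^{-1}.
\]
Under $\delta_h$, the $i$-th factor becomes $1+h^{-1}e^{t_iH}X_ie^{-t_iH}+o(h^{-1})$. By \eqref{eq:real},
\begin{equation}\label{eq:approx}
\delta_h(\Pi_+\Pi_-^{-1})=1+o(h^{-1}).
\end{equation}
Also $\Pi_+\Pi_-^{-1}\in\Gamma_2$, because each product has $K$ factors for each letter.

Suppose that $\Pi_+\Pi_-^{-1}\in\Gamma_d$ with $2\le d\le K$. By \eqref{eq:approx}, its term of degree $d$ has size $o(h^{d-1})$. We can therefore write this term as
\[
[\Lambda_a,A]+[\Lambda_b,B],
\]
where $\Lambda_a,\Lambda_b\in\mathfrak L_{d-1}$ have size $o(h^{d-1})$. Choose $z_a,z_b\in\Gamma_{d-1}$ tending to $1$, with terms $-\Lambda_a$ and $-\Lambda_b$ in degree $d-1$. Multiply one $g_i$ with $(\xi_i,a_i)=(+,a)$ on the left by $z_a$, and one with $(\xi_i,a_i)=(+,b)$ on the left by $z_b$. This cancels the term of degree $d$ and leaves lower degrees unchanged. The limits of the $g_i$ are the same as before, so \eqref{eq:approx} still holds. After $K-1$ such steps, $\Pi_+=\Pi_-$.

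Each $g_i^{-1}g_{i+1}$ tends to a realizable element. For large $h$ it therefore equals $\mu(\bu_i)$ for a string $\bu_i$. We may take $\bu_1$ to begin with $b$, because $\mu(b)^{-1}g_1^{-1}g_2$ has the same limit as $g_1^{-1}g_2$. In the string
\[
a_1\bu_1a_2\bu_2\cdots\bu_{4K-1}a_{4K},
\]
delete the $a_i$ with sign $-$ to obtain $\bx$, and delete those with sign $+$ to obtain $\by$. Then
\[
\mu(\bx)=g_1^{-1}\Pi_+g_{4K}=g_1^{-1}\Pi_-g_{4K}=\mu(\by).
\]
The strings have equal length, and $\bx\in\cB_{2K}(\by)$. They are distinct, since $\bx$ begins with $a$ and $\by$ begins with $b$.

For the statement about traces, take $K=\lfloor k/2\rfloor$ and let $m$ be the length of this pair. A string $\bw$ is the trace of $\bx$ with probability $N(\bw,\bx)(1-q)^{|\bw|}q^{m-|\bw|}$. The two trace distributions thus agree on strings of length at most $K$, and their total variation distance is at most $(m(1-q))^{K+1}$. Appending $n-m$ zeros to both strings does not increase this distance. Success probability $2/3$ therefore requires at least $\frac13(m(1-q))^{-K-1}$ traces. Since $K+1>k/2$, Theorem~\ref{thm:lower} follows.\hfill$\square$

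\section{Conclusion}\label{sec:conclusion}
Decks of order polynomial in $k$ and $\log n$ separate all strings at edit distance $k$. Reconstruction from a nearby reference thus remains quasipolynomial even when only a polynomially small fraction of the bits survives.

It is open whether the dependence on $n$ can be removed from Theorem~\ref{thm:main}. This would give polynomial sample complexity for constant $k$ whenever $1-q\ge n^{-O(1)}$, and by Theorem~\ref{thm:lower} the deck order would have to be at least linear in $k$. It is also open whether decks of order $n^{o(1)}$ separate all pairs of strings. Theorem~\ref{thm:main} shows that they separate all pairs at edit distance $n^{o(1)}$.

\end{document}
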